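\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Dispersive QG equation with small viscosity]
{Global regularity for the supercritical dispersive quasi-geostrophic equation with polynomially small viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
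We study the quasi-geostrophic equation on $\R^2$ with supercritical dissipation $\nu|D|^\alpha$ and dispersive forcing of amplitude $A$. For every $\delta>0$ and small $\nu$, large smooth localized data give global solutions as soon as $A\gtrsim\nu^{-\delta}$. Without localization, $A\gtrsim\nu^{-1-\delta}$ suffices. A perturbation of size $c\nu$ in the critical space $H^{2-\alpha}$ is allowed in both cases. For $\nu=0$ and $A=1$, the same estimates show that smooth localized solutions of size $\epsilon$ live for a time $\epsilon^{-n}$, for every $n$. The longest lifespan known before was $\epsilon^{-2}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the 2D quasi-geostrophic (QG) equation with dissipation and dispersive forcing
\begin{equation}\label{eq QG}
\begin{cases}
\partial_t\theta+u\cdot\nabla\theta+\nu|D|^\alpha\theta+Au_2=0,\\
u=\cR^\perp\theta=(-\cR_2\theta,\cR_1\theta),\\
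\theta|_{t=0}=\theta_0,
\end{cases}
\end{equation}
where $x\in\R^2$, $\alpha\in]0,1[$, $\nu\geq0$, $A>0$, and $\cR_j=-\partial_j|D|^{-1}$. The real-valued unknown $\theta$ is a surface buoyancy. The term $Au_2$ comes from a constant background gradient and makes the linearized flow dispersive (cf.\ \cite{HPGS}).

For $\nu>0$ and the critical power $\alpha=1$, smooth solutions are global. This is due to Kiselev, Nazarov and Volberg \cite{KNV} and Caffarelli and Vasseur \cite{CV} when $A=0$, and to Kiselev and Nazarov \cite{KN} for the periodic problem with $A>0$. No such result is known for $\alpha<1$.

Strong dispersion can make up for weak dissipation, much as fast rotation regularizes the 3D Navier-Stokes equations (cf.\ \cite{CDGG}). Cannone, Miao and Xue \cite[Theorem 1.4]{CMX} proved that, for $\nu>0$ and $\theta_0\in H^{2-\alpha}$, the solution of \eqref{eq QG} is global when $A\geq A_0(\alpha,\nu,\theta_0)$. They also proved that it approaches, as $A\to\infty$, the solution of
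\begin{equation}\label{eq lin}
\partial_t\tilde\theta+\nu|D|^\alpha\tilde\theta+A\cR_1\tilde\theta=0,\qquad\tilde\theta|_{t=0}=\theta_0.
\end{equation}
Later work has quantified $A_0$, and it is convenient to compare results by setting $\nu=A^{-\beta}$. Wan and Chen \cite{WC} obtained global solutions for $\beta<1/3$, with data in $H^4$ and in an additional Besov space. Fujii \cite{Fuj} gave an explicit size condition in $H^s$ for $s$ slightly above $2-\alpha$, which covers a range of $\beta$ inside $]0,\alpha/16[$. He also showed that $A_0$ is uniform on suitable precompact sets of critical data.

These exponents are tied to the lifespan $T$ of solutions of size $\epsilon$ when $\nu=0$ and $A=1$. Elgindi and Widmayer \cite{EW} found the sharp linear decay rate $t^{-1/2}$ and deduced $T\gtrsim\epsilon^{-4/3}$ for localized data. Jurja and Ko \cite{JK} reached the same time for data in $H^s$, $s>3$. Jurja and Widmayer \cite{JW} proved $T\gtrsim\epsilon^{-2}$ for smooth localized data, both for \eqref{eq QG} and for the stratified Boussinesq system. This is the limit of the standard energy estimate at the decay rate $t^{-1/2}$, and they left the behavior at later times open. Del Zotto, Melzi and Xiang \cite{DMX} recently obtained the scales $\epsilon^{-4/3}$ and $\epsilon^{-2}$ for a rotating Boussinesq model. For axisymmetric 3D Euler flows with rotation, where the decay is faster, lifespans $\epsilon^{-n}$ were obtained in \cite{GHPW}.

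Here we show that for \eqref{eq QG} there is no limiting exponent in either problem if the data are smooth and localized. We measure localization with the scaling vector field $S\triangleq x\cdot\nabla$ and the norm
\[
\|f\|_{X^N}\triangleq\sum_{|\beta|+j\leq N}\|\partial^\beta S^jf\|_{L^1(\R^2)},
\]
which is finite for Schwartz functions.

We first recall the local theory. Part (1) is the classical energy method, in which the skew-adjoint term $A\cR_1$ plays no role. Part (2) is \cite[Proposition 1.1 and Section 5.2]{CMX}.

\begin{proposition}\label{prop loc}
{\rm(1)} Let $\nu\geq0$ and $\theta_0\in H^4$. Then \eqref{eq QG} has a unique maximal solution $\theta\in\mathcal C([0,T^*[;H^4)$. If $T^*<\infty$, then $\|\theta(t)\|_{H^3}$ is unbounded on $[0,T^*[$.

{\rm(2)} Let $\nu>0$ and $\theta_0\in H^{2-\alpha}$. Then \eqref{eq QG} has a solution in $\mathcal C([0,T];H^{2-\alpha})\cap L^2([0,T];\dot H^{2-\alpha/2})$ for some $T>0$. Any two solutions in $L^\infty_tH^{2-\alpha}\cap L^2_t\dot H^{2-\alpha/2}$ satisfy
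\begin{equation}\label{eq uniq}
\|(\theta_1-\theta_2)(t)\|_{L^2}\leq\|(\theta_1-\theta_2)(0)\|_{L^2}\exp\big\{C_{\alpha,\nu}\|\theta_2\|^2_{L^2_t\dot H^{2-\alpha/2}}\big\}.
\end{equation}
\end{proposition}

Our first theorem is uniform in the viscosity and includes $\nu=0$.

\begin{theorem}\label{thm life}
Let $\alpha,\delta\in]0,1[$. There are $N\in\mathbb N$ and $C>0$, depending only on $\alpha$ and $\delta$, with the following property. Let $\nu\geq0$, $M>0$, $A\geq CM$, and assume one of the following:
\begin{enumerate}
\item[(i)] $\|\theta_0\|_{X^N}\leq M$ and $T_A=A^{-1}(A/M)^{1/\delta}$;
\item[(ii)] $\|\theta_0\|_{H^N}\leq M$ and $T_A=A^{-1}(A/M)^{2-\delta}$.
\end{enumerate}
Then \eqref{eq QG} has a unique solution $\theta\in\mathcal C([0,T_A];H^4)$, and
\[
\|\theta-\tilde\theta\|_{L^\infty([0,T_A];H^3)}\leq CM(M/A)^{\varkappa},
\]
where $\varkappa=1-\delta$ in case {\rm(i)} and $\varkappa=\delta/4$ in case {\rm(ii)}.
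\end{theorem}

Our main result is the following global theorem.

\begin{theorem}\label{thm glob}
Let $\alpha,\delta\in]0,1[$. There are $N\in\mathbb N$ and $c,C>0$, depending only on $\alpha$ and $\delta$, with the following property. Let $\nu,M>0$ and $\theta_0=g_0+h_0$, where $g_0,h_0$ are real-valued and $\|h_0\|_{H^{2-\alpha}}\leq c\nu$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\|g_0\|_{X^N}\leq M$ and $A\geq CM(1+M/\nu)^{\delta}$;
\item[(ii)] $\|g_0\|_{H^N}\leq M$ and $A\geq CM(1+M/\nu)^{1+\delta}$.
\end{enumerate}
Then \eqref{eq QG} has a unique global solution $\theta\in\mathcal C(\R^+;H^{2-\alpha})\cap L^2(\R^+;\dot H^{2-\alpha/2})$. In case {\rm(i)} we also have
\begin{equation}\label{eq rate}
\|\theta-\tilde\theta\|_{L^\infty(\R^+;H^{2-\alpha})}+\nu^{\frac12}\|\theta-\tilde\theta\|_{L^2(\R^+;\dot H^{2-\alpha/2})}
\leq C\big(\|h_0\|_{H^{2-\alpha}}+M(M/A)^{1-\delta}\big).
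\end{equation}
\end{theorem}

The proofs combine three observations.

First, the linear flow decays slowly only near the frequencies $\xi_2=0$. A factor $\cR_2$ restores the rate $t^{-1}$ and also gives local smoothing in $x_1$. Each of the two terms of $u\cdot\nabla\theta$ contains such a factor. These estimates are in Section \ref{sec lin}.

Second, $x_2\,u\cdot\nabla\theta$ can be written in terms of $S$, with no other weight. This bounds the nonlinearity in $L^1_{t,x}$ up to logarithms, and gives approximate solutions of any order (Section \ref{sec app}).

Third, the slowly decaying part of the approximate solution oscillates in time. An explicit correction of the energy uses this oscillation to turn the dangerous terms into a smoothing operator of arbitrarily high order. Local smoothing then controls that operator (Section \ref{sec apri}).

Theorems \ref{thm life} and \ref{thm glob} are proved in Sections \ref{sec life} and \ref{sec glob}. The commutator estimates are collected in the Appendix.

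\begin{remark}
Theorem \ref{thm glob} contains \cite[Theorem 1.4]{CMX}: given $\theta_0\in H^{2-\alpha}$, choose a Schwartz function $g_0$ close to $\theta_0$ and let $A\to\infty$. For $\nu=A^{-\beta}$ and large $A$, it gives global solutions for every $\beta<\infty$ if the data are localized and smooth enough, and for every $\beta<1$ without localization. For $\nu=0$ and $A=1$, Theorem \ref{thm life} gives the lifespans $\epsilon^{-1/\delta}$ and $\epsilon^{-2+\delta}$, in place of $\epsilon^{-2}$ in \cite{JW} and $\epsilon^{-4/3}$ in \cite{JK}.

The integer $N$ grows as $\delta\to0$, so these exponents require more regularity than \cite{WC,Fuj,JK}. The space $X^N$ differs from the $L^2$-based class of \cite{JW}. We do not prove global existence for $\nu=0$, and we do not treat the Boussinesq system.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. The field $S$, the null structure at $\xi_2=0$ and the faster decay away from that line are central in \cite{JW}. The polar-coordinate treatment of the kernel is as in \cite{EW,DMX}. The use of vector fields with $L^1$--$L^\infty$ estimates goes back to Klainerman \cite{Kla}, and that of space-time $L^2$ bounds with a logarithmic loss to Keel, Smith and Sogge \cite{KSS}. Pairing local smoothing with a maximal estimate is the method of Kenig, Ponce and Vega \cite{KPV}. The corrected energy is a normal form \cite{Sha} in the spirit of \cite{HITW}. Subtracting the linear solution is the idea of \cite{CDGG,CMX}; we subtract a high-order expansion instead, as in \cite{Gre}.
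\end{remark}

\section{Preliminaries}

We use the following notation.

\noindent$\diamond$ $\jb{x}=(1+|x|^2)^{1/2}$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product. We write $L^p_TY$ for $L^p([0,T];Y)$.

\noindent$\diamond$ Implicit constants may depend on $\alpha$, $\delta$ and on integer indices. They never depend on the parameters $\mu,T,\epsilon,\kappa$ introduced below.

\noindent$\diamond$ $\dot\Delta_j=\psi(2^{-j}D)$ are the homogeneous dyadic blocks, with $\psi$ supported in $\mathcal C_0\triangleq\{3/4\leq|\xi|\leq8/3\}$. The sharp projection onto $\{|\xi|\leq K\}$ is $\Pi_K$.

\noindent$\diamond$ $\{f,g\}\triangleq\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$.

Set $\theta(t,x)=A\vartheta(At,x)$ and $\mu=\nu/A$. Then \eqref{eq QG} becomes
\begin{equation}\label{eq norm}
L\vartheta+B(\vartheta,\vartheta)=0,\qquad L\triangleq\partial_t+\cR_1+\mu|D|^\alpha,
\end{equation}
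where
\begin{equation}\label{eq B}
B(g,h)\triangleq-\cR_2g\,\partial_1h+\cR_1g\,\partial_2h=-\{|D|^{-1}g,h\}.
\end{equation}
The linear propagator $U(t)$ has symbol $e^{it\omega(\xi)-\mu t|\xi|^\alpha}$, with $\omega(\xi)\triangleq\xi_1/|\xi|$. We shall use $\cR_1^2+\cR_2^2=-\mathrm{Id}$ and $\partial_2=-\cR_2|D|$, as well as
\begin{gather}
S\,q(D)=q(D)S-(\xi\cdot\nabla q)(D),\qquad S\{f,g\}=\{Sf,g\}+\{f,Sg\}-2\{f,g\},\label{eq S}\\
x_2\{f,g\}=\partial_1f\,Sg-Sf\,\partial_1g.\label{eq null}
\end{gather}

For a time interval $I$ put
\[
\|g\|_{E^\sigma(I)}\triangleq\|g\|_{L^\infty(I;H^\sigma)}+\mu^{\frac12}\||D|^{\frac\alpha2}g\|_{L^2(I;H^\sigma)}.
\]
The linear energy estimate reads
\begin{equation}\label{eq linE}
\|g\|_{E^\sigma([0,T])}\lesssim\|g(0)\|_{H^\sigma}+\|Lg\|_{L^1_TH^\sigma}.
\end{equation}

From now on $T\geq2$. The letter $Z$ stands for $X$ (the \emph{localized case}) or $H$ (the \emph{Sobolev case}). Note that $X^n\hookrightarrow H^{n-2}$, since $|\widehat f(\xi)|\lesssim\jb{\xi}^{-n}\|f\|_{X^n}$. We denote by $\cZ^n$ the space of functions
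\[
g(t)=U(t)g(0)+\int_0^tU(t-\tau)Lg(\tau)\dd\tau
\quad\text{with}\quad
\|g\|_{\cZ^n}\triangleq\|g(0)\|_{Z^n}+\|Lg\|_{L^1_TZ^n}<\infty,
\]
and we write $\cX^n$ for it in the localized case. Finally, let
\[
\ell\triangleq\log(2+T),\qquad T_\mu\triangleq1+\min\{T,\mu^{-1}\},\qquad
\Gamma\triangleq\begin{cases}\ell^3&\text{in the localized case},\\(T_\mu\ell)^{1/2}&\text{in the Sobolev case}.\end{cases}
\]

\section{Space-time estimates for the linear equation}\label{sec lin}

We call $\Theta\in\mathcal C([0,T];H^k)$ \emph{$(k,\kappa)$-admissible} if every function $b=\cR_1^i\cR_2^j\partial^\beta\Theta$ with $i+j+|\beta|\leq k$ satisfies
\begin{align}
&\|b\|_{L^\infty_TL^2}+\|b\|_{L^2_TL^\infty}+\|(\partial_t+\cR_1)b\|_{L^1_TL^\infty}\leq\kappa,\label{eq A1}\\
&\|\cR_2b\|_{L^1_TL^\infty}+\|\partial_2b\|_{L^1_TL^\infty}\leq\kappa,\label{eq A2}\\
&\|b\,\cR_2U(\cdot-\tau)h\|_{L^1([\tau,T];H^3)}\leq\kappa\|h\|_{H^5}\qquad\text{for all }\tau\in[0,T],\ h\in H^5.\label{eq A3}
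\end{align}
The aim of this section is the following statement.

\begin{proposition}\label{prop adm}
In both cases, every $g\in\cZ^{k+7}$ is $(k,C_k\Gamma\|g\|_{\cZ^{k+7}})$-admissible.
\end{proposition}

We start from a pointwise bound for the kernel.

\begin{lemma}\label{lem ker}
Let $a$ be supported in $\mathcal C_0$ with $\|a\|_{C^3}\leq1$, and let $K_a(t,x)\triangleq\int e^{ix\cdot\xi+it\omega(\xi)}a(\xi)\dd\xi$. Then
\[
|K_a(t,x)|\lesssim\jb{x_1}^{-\frac12}(\jb{t}+|x_1|)^{-\frac12},\qquad|\cR_2K_a(t,x)|\lesssim\jb{t}^{-1}.
\]
\end{lemma}

\begin{proof}
With $e_\phi=(\cos\phi,\sin\phi)$, we have
\[
K_a=\int_0^{2\pi}e^{it\cos\phi}F(\phi)\dd\phi,\qquad F(\phi)=G(x\cdot e_\phi,\phi),\qquad G(y,\phi)=\int_0^\infty e^{iry}a(re_\phi)r\dd r.
\]
Two integrations by parts in $r$ give $|G|+|\partial_yG|+|\partial_\phi G|\lesssim\jb{y}^{-2}$. Since $\int_0^{2\pi}\jb{x\cdot e_\phi}^{-2}\dd\phi=2\pi\jb{x}^{-1}$, it follows that
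\begin{equation}\label{eq F}
\|F\|_{L^1}\lesssim\jb{x}^{-1},\qquad\|F\|_{L^\infty}+\|F'\|_{L^1}\lesssim1.
\end{equation}
Applying $\cR_2$ inserts the factor $-i\sin\phi$, and $-i\sin\phi\,e^{it\cos\phi}=t^{-1}\partial_\phi e^{it\cos\phi}$. So the second estimate follows from \eqref{eq F} and one integration by parts.

The first estimate follows from \eqref{eq F} if $|t|\leq\max\{1,|x_1|\}$. Otherwise let $\varrho=\frac12(\jb{x_1}/\jb{t})^{1/2}\leq\frac12$. Integrating by parts, we see that the region $|\sin\phi|\geq\varrho$ contributes $O((|t|\varrho)^{-1})$.

We claim that the region $|\sin\phi|\leq\varrho$ contributes $O(\varrho/\jb{x_1})$. This is clear if $|x_1|\leq1$, so let $|x_1|>1$. If $\varrho|x_2|\leq|x_1|/4$, then $|x\cdot e_\phi|\geq|x_1|/2$ in this region, and the contribution is $O(\varrho|x_1|^{-2})$. If $\varrho|x_2|>|x_1|/4$, it is at most $\|F\|_{L^1}\lesssim\varrho/|x_1|$. This proves the claim. Both regions therefore contribute $O(\jb{t}^{-1/2}\jb{x_1}^{-1/2})$.
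\end{proof}

The next lemma is used in the localized case.

\begin{lemma}\label{lem X}
Let $q$ be smooth away from $0$ and homogeneous of integer degree $d\geq-1$. Let $b=q(D)S^jg$ and $\mathsf n=\|g\|_{\cX^{j+d+4}}$. Then
\begin{align}
\|b\|_{L^2_TL^\infty}+\|b\|_{L^\infty_{x_2}L^2_{t,x_1}}+\|\cR_2b\|_{L^1_TL^\infty}&\lesssim\ell\,\mathsf n,\label{eq X1}\\
\|bV\|_{L^1_TL^2}&\lesssim\ell\,\mathsf n\,\|V\|_{L^\infty_{x_1}L^2_{t,x_2}},\label{eq X2}
\end{align}
where $t$ runs over $[0,T]$. If $d\geq0$, we also have $\|b\|_{L^\infty_TL^2}\lesssim\mathsf n$.
\end{lemma}

\begin{proof}
By \eqref{eq S} and the homogeneity of $\omega$,
\[
S^jU(t)=\sum_{i\leq j}\binom ji m_i(\mu t|D|^\alpha)e^{-t\cR_1}S^{j-i},\qquad m_i(y)\triangleq(-\alpha y\partial_y)^ie^{-y}.
\]
Choose the integer $r$ with $2r\in\{d+3,d+4\}$. Then $b$ is a finite linear combination of terms
\[
K(t)*F_0+\int_0^tK(t-\tau)*F(\tau)\dd\tau,\qquad\|F_0\|_{L^1}+\|F\|_{L^1_TL^1}\lesssim\mathsf n.
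\]
Here $(F_0,F)=(1-\Delta)^rS^{j-i}(g(0),Lg)$, and $K(t)$ is the kernel of the multiplier $e^{it\omega}p$, where $p=q(\xi)\,m_i(\mu t|\xi|^\alpha)\jb{\xi}^{-2r}$. Uniformly in $\mu t$,
\[
|\partial_\xi^\beta p|\lesssim|\xi|^{-1-|\beta|}\jb{\xi}^{-2}.
\]

Decompose $p$ dyadically, rescale each piece to $\mathcal C_0$, and apply Lemma \ref{lem ker}. For $0\leq t\leq T$ this gives
\[
|K(t,x)|\lesssim\jb{t}^{-\frac12}H(x_1),\qquad|\cR_2K(t,x)|\lesssim\jb{t}^{-1},
\]
where
\[
H(x_1)\triangleq\sum_{l\in\mathbb Z}2^l\jb{2^l}^{-2}H_0(2^lx_1),\qquad H_0(y)\triangleq\jb{y}^{-\frac12}\jb{y/T}^{-\frac12}.
\]
Since $\|H_0\|_{L^2}^2\lesssim\ell$, we have $\|H\|_{L^\infty}\lesssim1$ and $\|H\|_{L^2}\lesssim\ell^{1/2}$.

By Minkowski's inequality, it is enough to prove \eqref{eq X1} and \eqref{eq X2} with $\mathsf n=1$ for the translates $1_{t>\tau}K(t-\tau,x-y)$. For these, \eqref{eq X1} follows from the pointwise bounds. For \eqref{eq X2}, the Cauchy-Schwarz inequality gives
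\[
\int_\tau^T\jb{t-\tau}^{-\frac12}\|H(\cdot-y_1)V(t)\|_{L^2}\dd t\lesssim\ell^{\frac12}\|H\|_{L^2}\|V\|_{L^\infty_{x_1}L^2_{t,x_2}}.
\]
Finally, if $d\geq0$, then $|p|\lesssim\jb{\xi}^{-3}$, so $K(t)$ is bounded in $L^2$.
\end{proof}

We also need estimates for $L^2$-based data.

\begin{lemma}\label{lem H}
Uniformly in $\mu\geq0$,
\begin{gather}
\|\cR_2U(t)h\|_{L^\infty_{x_1}L^2_{t>0,x_2}}\lesssim\|h\|_{H^1},\label{eq Kato}\\
\|U(t)h\|_{L^2_TL^\infty}\lesssim T_\mu^{\frac14}\|h\|_{H^2},\qquad\|\cR_2U(t)h\|_{L^1_TL^\infty}\lesssim(T_\mu\ell)^{\frac12}\|h\|_{H^2}.\label{eq Str}
\end{gather}
\end{lemma}

\begin{proof}
For $\xi_2\neq0$, the map $\xi_1\mapsto\omega(\xi)$ is increasing, with derivative $\xi_2^2/|\xi|^3$. Taking $\omega$ as a new variable and using Plancherel's theorem in $(t,x_2)$, we get for each $x_1$
\[
\|\cR_2e^{-t\cR_1}h\|_{L^2_{t,x_2}}^2=C\int\frac{\xi_2^2}{|\xi|^2}\,\frac{|\xi|^3}{\xi_2^2}\,|\widehat h|^2\dd\xi=C'\|h\|^2_{\dot H^{1/2}}.
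\]
Let $h_j=\dot\Delta_jh$. We have
\[
U(t)h_j=e^{-t\cR_1}h_j-\int_0^te^{-(t-\tau)\cR_1}\mu|D|^\alpha U(\tau)h_j\dd\tau,
\qquad\int_0^\infty\mu\||D|^\alpha U(\tau)h_j\|_{L^2}\dd\tau\lesssim\|h_j\|_{L^2}.
\]
Hence the left side of \eqref{eq Kato} is bounded by $C\sum_j2^{j/2}\|h_j\|_{L^2}\lesssim\|h\|_{H^1}$.

For \eqref{eq Str}, put $\lambda_j=\mu2^{j\alpha}/2$. By Lemma \ref{lem ker}, the kernel of $U(t)\dot\Delta_j(U(t')\dot\Delta_j)^*$ is bounded by $C2^{2j}e^{-\lambda_j(t+t')}\jb{t-t'}^{-1/2}$. After applying $\cR_2\cR_2^*$, the same bound holds with $\jb{t-t'}^{-1}$. With $T_j=\min\{T,\lambda_j^{-1}\}$, the $TT^*$ argument gives
\[
\|U(t)\dot\Delta_j\|^2_{L^2\to L^2_TL^\infty}\lesssim2^{2j}T_j^{\frac12},\qquad
\|\cR_2U(t)\dot\Delta_j\|^2_{L^2\to L^1_TL^\infty}\lesssim2^{2j}T_j\,\ell.
\]
Since $T_j\lesssim T_\mu\max\{1,2^{-j}\}$, we can sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop adm}]
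Write $b=q(D)g$, with $q$ homogeneous of degree at most $k$. The $L^\infty_TL^2$ bound follows from \eqref{eq linE}. Next, $(\partial_t+\cR_1)b=q(D)Lg-\mu|D|^\alpha b$ and
\[
\int_0^\infty\mu\||D|^\alpha q(D)U(t)h\|_{L^\infty}\dd t\lesssim\|q\widehat h\|_{L^1}\lesssim\|h\|_{H^{k+2}}.
\]
With Duhamel's formula, this bounds the third norm in \eqref{eq A1}.

The second norm in \eqref{eq A1} and both norms in \eqref{eq A2} are bounded by \eqref{eq X1} in the localized case. In the Sobolev case we use \eqref{eq Str} and Duhamel's formula.

For \eqref{eq A3} we apply the Leibniz rule. In the localized case we conclude with \eqref{eq X2} and \eqref{eq Kato}. In the Sobolev case we bound the left side by $C\|b\|_{L^\infty_TH^3}\|\cR_2U(t)h\|_{L^1_TW^{3,\infty}}$ and use \eqref{eq Str}.
\end{proof}

\section{Proof of Theorem \ref{thm life}}\label{sec life}

\subsection{Approximate solutions}\label{sec app}

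The construction rests on the following bilinear estimate.

\begin{lemma}\label{lem bil}
In both cases, $\|B(g,h)\|_{L^1_TZ^n}\lesssim\Gamma\,\|g\|_{\cZ^{n+5}}\|h\|_{\cZ^{n+5}}$.
\end{lemma}

\begin{proof}
In the Sobolev case, apply the Leibniz rule to \eqref{eq B}. Estimate the factor carrying $\cR_2$ or $\partial_2$ in $L^1_TL^\infty$ by \eqref{eq Str}, and the other factor in $L^\infty_TL^2$.

In the localized case, normalize both norms on the right to $1$. By \eqref{eq B} and \eqref{eq S}, we must bound $\{f_1,f_2\}$ in $L^1_{t,x}$, where
\[
f_1=\partial^{\beta_1}S^{j_1}|D|^{-1}g,\qquad f_2=\partial^{\beta_2}S^{j_2}h,\qquad|\beta_1|+|\beta_2|+j_1+j_2\leq n.
\]
Let $f_i'\triangleq|\nabla f_i|+|Sf_i|$. By \eqref{eq S} and Lemma \ref{lem X},
\[
\|f_1'\|_{L^\infty_{x_2}L^2_{t,x_1}}+\|f_2'\|_{L^\infty_{x_2}L^2_{t,x_1}}\lesssim\ell,\qquad\|f_2'\|_{L^2_{t,x}}\lesssim T^{\frac12}.
\]
The identity \eqref{eq null} gives $|\{f_1,f_2\}|\lesssim\jb{x_2}^{-1}f_1'f_2'$. Splitting at $|x_2|=T$, we obtain
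\[
\|\{f_1,f_2\}\|_{L^1_{t,x}}\lesssim\ell^2\int_{|x_2|\leq T}\frac{\mathrm dx_2}{\jb{x_2}}+\ell\Big(\int_{|x_2|\geq T}\frac{\mathrm dx_2}{x_2^2}\Big)^{\frac12}T^{\frac12}\lesssim\ell^3.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop app}
Let $k,J\geq1$ and $N=k+7+5J$. Suppose that $\Theta_0$ is real-valued, $\|\Theta_0\|_{Z^N}\leq\epsilon$ and $\epsilon\Gamma\leq1$. Then there is a real-valued $\Theta$ with $\Theta(0)=\Theta_0$ such that
\begin{equation}\label{eq app}
\|\Theta\|_{\cZ^{k+7}}\lesssim\epsilon,\qquad\|L\Theta\|_{L^1_TH^3}\lesssim\epsilon^2\Gamma,\qquad\|L\Theta+B(\Theta,\Theta)\|_{L^1_TH^3}\lesssim\epsilon(\epsilon\Gamma)^J.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Theta_1=U(t)\Theta_0$. For $2\leq j\leq J$, define $\Theta_j$ by
\[
L\Theta_j=-\sum_{i=1}^{j-1}B(\Theta_i,\Theta_{j-i}),\qquad\Theta_j(0)=0.
\]
Lemma \ref{lem bil} and induction give $\|\Theta_j\|_{\cZ^{N-5(j-1)}}\lesssim\epsilon(\epsilon\Gamma)^{j-1}$. So $\Theta=\Theta_1+\dots+\Theta_J$ satisfies the first two bounds. The error $L\Theta+B(\Theta,\Theta)$ is the sum of the terms $B(\Theta_i,\Theta_j)$ with $1\leq i,j\leq J$ and $i+j>J$. One more application of Lemma \ref{lem bil} gives the third bound.
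\end{proof}

\subsection{A priori estimates}\label{sec apri}

We now prove that admissible approximate solutions are stable. We treat two settings together:
\[
\text{(I)}\quad(s,\gamma,\lambda)=(3,0,T^{-1}),\ \mu\geq0;\qquad\qquad
\text{(II)}\quad(s,\gamma,\lambda)=(2-\alpha,\tfrac\alpha2,\mu),\ \mu>0.
\]

\begin{proposition}\label{prop stab}
For every integer $m\geq1$ there are $k\in\mathbb N$ and $\kappa_0,c_0,C_0>0$, depending only on $m$ and $\alpha$, such that the following holds in both settings. Let $\kappa\leq\kappa_0$ and $2\leq T\leq\kappa^{-m/10}$. Let $\Theta$ be real-valued and $(k,\kappa)$-admissible, and put $\cE\triangleq L\Theta+B(\Theta,\Theta)$. Let $\vartheta\in\mathcal C([0,T'];H^4)$, $T'\leq T$, be a real-valued solution of \eqref{eq norm}. If
\[
e_0\triangleq\|\vartheta(0)-\Theta(0)\|_{H^s}+\|\cE\|_{L^1_TH^3}\leq c_0\lambda,
\]
then $\|\vartheta-\Theta\|_{E^s([0,T'])}\leq C_0e_0$.
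\end{proposition}

\begin{proof}
Take $k=m+r+5$, with $r$ from Lemma \ref{lem op}. Put $K=\kappa^{-1/10}$, so that $T\leq K^m$. Let
\[
w=\vartheta-\Theta,\qquad P=\jb{D}^s,\qquad f=Pw,\qquad v=\cR^\perp w,\qquad\bar u=\cR^\perp\Theta.
\]
Fix $t\leq T'$ and set $W=\|w\|_{E^s([0,t])}$. All time norms below are taken over $[0,t]$. In both settings,
\begin{equation}\label{eq W}
\int_0^t\|f\|_{\dot H^\gamma}^2\dd\tau\leq W^2/\lambda.
\end{equation}
We assume for the moment that $W\leq\lambda$. The equation for $w$ is
\begin{equation}\label{eq w}
Lw=\cR_2\Theta\,\partial_1w-\partial_2\Theta\,\cR_1w+\cR_1\Theta\,\cR_2|D|w+\partial_1\Theta\,\cR_2w-B(w,w)-\cE.
\end{equation}

\emph{Step 1: frequencies below $K$.} For $R\geq1$ let
\[
Y(R)\triangleq\|w(0)\|_{L^2}+\|\Pi_RLw\|_{L^1_tL^2}.
\]
Let $b$ be as in the definition of admissibility, and let $|q(\xi)|\lesssim\jb{\xi}^d$ with $d\geq0$. Duhamel's formula and \eqref{eq A3} give
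\begin{equation}\label{eq Y}
\|b\,\cR_2q(D)\Pi_Rw\|_{L^1_tH^3}\lesssim\kappa R^{5+d}Y(R).
\end{equation}
We claim that
\begin{equation}\label{eq YK}
Y(K)\lesssim W+e_0.
\end{equation}

Since $s\geq1$, the first two terms on the right of \eqref{eq w} are $O(\kappa W)$ in $L^1_tL^2$ by \eqref{eq A2}. The last two are $O(W+e_0)$ by \eqref{eq Bww} and \eqref{eq W}.

The two remaining terms have the form $b\,\cR_2q(D)w$ with $d\leq1$. Let $R\geq K$, and split $w$ at frequency $2R$. The low part is controlled by \eqref{eq Y}. In the high part, only the frequencies of $b$ above $R$ contribute after projection by $\Pi_R$. Moreover
\[
\|(\mathrm{Id}-\Pi_R)b\|_{L^\infty}\lesssim R^{-m}\|b\|_{H^{m+2}}\lesssim\kappa/T,
\]
so the high part is $O(\kappa W)$ in $L^1_tL^2$. Hence
\[
Y(R)\lesssim W+e_0+\kappa R^6Y(2R).
\]
We use this for $R=K,2K,\dots,2^{m-1}K$, where $\kappa R^6\lesssim K^{-1}$, and find
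\[
Y(K)\lesssim W+e_0+K^{-m}Y(2^mK).
\]
Finally, putting the coefficients of \eqref{eq w} in $L^\infty_{t,x}$ gives the crude bound $Y(2^mK)\lesssim T(W+e_0)$. Since $T\leq K^m$, this proves \eqref{eq YK}.

\emph{Step 2: the correction.} For a function $b$, identified with the operator of multiplication by $b$, set
\begin{equation}\label{eq PQ}
\mathcal P_j[b]\triangleq[P,b]\,\partial_jP^{-1},\qquad\mathcal Q_j[b]\triangleq P\,b\,\cR_jP^{-1}.
\end{equation}
Applying $P$ to \eqref{eq w}, we get
\begin{equation}\label{eq f}
Lf+(\bar u+v)\cdot\nabla f=\cA f+G,\qquad G\triangleq-[P,v\cdot\nabla]w-P\cE.
\end{equation}
Here $\cA=\cA_0+\cM[\Theta]$, where
\[
\cA_0\triangleq\mathcal P_1[\cR_2\Theta]-\mathcal Q_1[\partial_2\Theta],\qquad\cM[b]\triangleq\mathcal Q_2[\partial_1b]-\mathcal P_2[\cR_1b].
\]
The coefficients of $\cA_0$ are small in $L^1_tL^\infty$. Those of $\cM[\Theta]$ need not be, and the correction is designed to remove them. Define
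\[
\cM^0[b]\triangleq\cM[b],\qquad\cM^{l+1}[b]\triangleq\big[\cR_1,\cM^l[b]\big],\qquad\Theta^{(l)}\triangleq(-\cR_1)^l\Theta,
\]
and
\[
\cB\triangleq\sum_{l=0}^{m-1}\cM^l[\Theta^{(l+1)}].
\]
Because $\cR_1^2=-\mathrm{Id}-\cR_2^2$, we have
\[
\partial_t\Theta^{(l+1)}=-\Theta^{(l)}+\rho_l,\qquad\rho_l\triangleq(\partial_t+\cR_1)\Theta^{(l+1)}-\cR_2^2\Theta^{(l)}.
\]
The sum in $\partial_t\cB+[\cR_1,\cB]$ therefore telescopes, and
\begin{equation}\label{eq tele}
\mathcal D\triangleq\cA+\partial_t\cB+[\cR_1,\cB]=\cA_0+\sum_{l=0}^{m-1}\cM^l[\rho_l]+\cM^m[\Theta^{(m)}].
\end{equation}

By \eqref{eq A1}, \eqref{eq A2} and \eqref{eq op1}, the operator norms on $L^2$ of $\cA_0$ and $\cM^l[\rho_l]$ are $O(\kappa)$ in $L^1_t$. The last operator in \eqref{eq tele} gains $m$ derivatives by \eqref{eq op1}, so
\[
\|\cM^m[\Theta^{(m)}](\mathrm{Id}-\Pi_K)f\|_{L^1_tL^2}\lesssim T^{\frac12}\kappa K^{-m}W\leq\kappa W.
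\]
For the low frequencies we expand all the commutators. The factor $\cR_2$ or $\partial_2$ in $\cM$ commutes with Fourier multipliers. Thus $\cM^m[\Theta^{(m)}]\Pi_Kf$ is a finite sum of terms
\[
q_1(D)\big(b\,\cR_2q_2(D)\Pi_Kw\big),\qquad b\in\{\cR_1\Theta^{(m)},\partial_1\Theta^{(m)}\},\quad|q_1|\lesssim\jb{\xi}^3,\quad|q_2|\lesssim\jb{\xi}^4.
\]
By \eqref{eq Y}, each of them is $O(\kappa K^9Y(K))$ in $L^1_tL^2$. Since $\kappa K^9=K^{-1}$, \eqref{eq YK} now gives
\begin{equation}\label{eq D}
\|\mathcal Df\|_{L^1_tL^2}\lesssim K^{-1}(W+e_0).
\end{equation}

\emph{Step 3: the corrected energy.} Let
\[
\mathsf E\triangleq\tfrac12\|f\|_{L^2}^2+\langle\cB f,f\rangle,\qquad\mathcal S\triangleq\cB+\cB^*.
\]
By \eqref{eq op2} and \eqref{eq A1}, the operators $\cB$ and $\mathcal S$ have norm $O(\kappa)$ on $L^2$ and on $\dot H^{\alpha/2}$. In particular $\mathsf E$ is comparable to $\|f\|_{L^2}^2$ when $\kappa_0$ is small. The operators $\cR_1$ and $(\bar u+v)\cdot\nabla$ are skew-adjoint, so \eqref{eq f} yields
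\begin{align*}
\frac{\mathrm d\mathsf E}{\mathrm dt}+\mu\|f\|^2_{\dot H^{\alpha/2}}
={}&\langle\mathcal Df,f\rangle+\langle[\bar u\cdot\nabla,\cB]f,f\rangle+\langle\cA f,\mathcal Sf\rangle-\mu\langle|D|^\alpha f,\mathcal Sf\rangle\\
&+\langle[v\cdot\nabla,\cB]f,f\rangle+\langle G,f+\mathcal Sf\rangle.
\end{align*}
We integrate the six terms on the right in time.

The first is controlled by \eqref{eq D}. The second and third each contain two coefficients built from $\Theta$. By \eqref{eq op1} and the $L^2_TL^\infty$ bound in \eqref{eq A1}, they contribute $O(\kappa^2W^2)$. The fourth contributes $O(\kappa W^2)$, by the bound for $\mathcal S$ on $\dot H^{\alpha/2}$.

By \eqref{eq op3} and Lemma \ref{lem comm}, the last two terms are bounded by
\[
C\|w\|_{H^s}\|f\|_{\dot H^\gamma}^2+C\|\cE\|_{H^3}\|f\|_{L^2}.
\]
By \eqref{eq W}, they contribute $O(W^3/\lambda+e_0W)$. Altogether,
\[
W^2\lesssim e_0^2+e_0W+\big(K^{-1}+W/\lambda\big)W^2.
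\]
Hence, for $\kappa_0$ small, there are $c_1\in]0,1]$ and $C_0\geq1$ such that $W\leq c_1\lambda$ implies $W\leq C_0e_0$. The quantity $W$ is continuous in $t$ and is at most $e_0$ at $t=0$. So the proposition holds with $c_0=c_1/(2C_0)$.
\end{proof}

\subsection{Choice of the parameters and conclusion}\label{sec par}

Given $\delta$, we fix
\[
n=\lceil10/\delta\rceil,\qquad m=10n^2,\qquad J=n^2.
\]
We take $k$ from Proposition \ref{prop stab} and set $N=k+7+5J$. Put $\epsilon=M/A$. By enlarging the constant $C$ in the theorems, we may assume that $\epsilon$ is as small as we wish in terms of $\alpha$ and $\delta$.

Suppose that $\|\Theta_0\|_{Z^N}\leq\epsilon$ and that
\begin{equation}\label{eq par}
2\leq T\leq\epsilon^{-n},\qquad\epsilon\Gamma\leq\epsilon^{2/n}.
\end{equation}
By Proposition \ref{prop adm}, the function $\Theta$ of Proposition \ref{prop app} is $(k,\kappa)$-admissible with $\kappa=\epsilon^{1/n}$. We have $T\leq\kappa^{-m/10}$, so Proposition \ref{prop stab} is available. Moreover, \eqref{eq app} and \eqref{eq linE} give
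\begin{equation}\label{eq fin}
\|\cE\|_{L^1_TH^3}\leq\epsilon^{2n},\qquad\|\Theta\|_{E^3([0,T])}\lesssim\epsilon,\qquad\|\Theta-U(t)\Theta_0\|_{E^3([0,T])}\lesssim\epsilon^2\Gamma.
\end{equation}

To prove Theorem \ref{thm life}, take $\Theta_0=\theta_0/A$ and $T=AT_A$. In case (i), $T=\epsilon^{-1/\delta}$ and $\Gamma=\ell^3$. In case (ii), $T=\epsilon^{-2+\delta}$ and $\epsilon\Gamma\lesssim\epsilon^{\delta/2}\ell^{1/2}$. In both cases \eqref{eq par} holds and $\epsilon\Gamma\leq\epsilon^\varkappa$ for small $\epsilon$.

We apply Proposition \ref{prop stab} in setting (I), where $e_0\leq\epsilon^{2n}\leq c_0/T$. It gives $\|\vartheta(t)-\Theta(t)\|_{H^3}\leq C_0\epsilon^{2n}$ as long as the solution exists and $t\leq T$. By Proposition \ref{prop loc}(1), the solution exists on all of $[0,T]$. By \eqref{eq fin},
\[
\|\vartheta-U(t)\Theta_0\|_{L^\infty_TH^3}\lesssim\epsilon^{1+\varkappa}.
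\]
Returning to the original variables proves the theorem.\qed

\section{Proof of Theorem \ref{thm glob}}\label{sec glob}

We keep the parameters of Section \ref{sec par} and set
\[
\Theta_0=g_0/A,\qquad w_0=h_0/A,\qquad T=\epsilon^{-n},\qquad s=2-\alpha.
\]
Then $\|w_0\|_{H^s}\leq c\mu$ and $M/\nu=\epsilon/\mu$.

In case (i), the assumption on $A$ gives $\mu\geq\epsilon^{1+1/\delta}$. In case (ii), it gives $\mu\geq\epsilon^{1+1/(1+\delta)}\geq\epsilon^{2-\delta/2}$, and therefore $\epsilon\Gamma\lesssim\epsilon^{\delta/4}\ell^{1/2}$. So \eqref{eq par} holds in both cases. We also have $\mu\geq\epsilon^{2/\delta}$ in both cases. Since $n\geq10/\delta$, this implies
\begin{equation}\label{eq muT}
\epsilon^{2n}\leq\epsilon\mu,\qquad\epsilon(\mu T)^{-\frac12}\leq\epsilon^{1+4/\delta}\leq\min\{\epsilon\mu,\epsilon^2\}.
\end{equation}

\subsection{Global existence for smooth data}

Assume first that $h_0\in H^4$, and let $\vartheta\in\mathcal C([0,T^*[;H^4)$ be the maximal solution. For $1\leq\sigma\leq3$, the estimate \eqref{eq c2} and the Young and Gronwall inequalities give
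\begin{equation}\label{eq pers}
\|\vartheta(t)\|_{H^\sigma}\leq\|\vartheta(t_0)\|_{H^\sigma}\exp\Big\{\frac C\mu\int_{t_0}^t\|\vartheta\|^2_{\dot H^{2-\alpha/2}}\dd\tau\Big\},\qquad t_0\leq t<T^*.
\end{equation}
By Proposition \ref{prop loc}(1), the solution therefore continues as long as its $E^s$ norm is finite.

By \eqref{eq fin} and \eqref{eq muT}, we have $e_0\leq(c+\epsilon)\mu\leq c_0\mu$ if $c$ and $\epsilon$ are small. Proposition \ref{prop stab} in setting (II) then shows that $T^*>T$ and
\begin{equation}\label{eq close}
\|\vartheta-\Theta\|_{E^s([0,T])}\leq C_0\big(\|w_0\|_{H^s}+\epsilon^{2n}\big).
\end{equation}
By \eqref{eq fin} and \eqref{eq muT}, there is $t_*\in[0,T]$ such that
\[
\|\Theta(t_*)\|_{\dot H^{s}}\leq\||D|^{\frac\alpha2}\Theta(t_*)\|_{H^3}\lesssim\epsilon(\mu T)^{-\frac12}\leq\epsilon\mu.
\]
Hence $\|\vartheta(t_*)\|_{\dot H^s}\lesssim(c+\epsilon)\mu$.

For $P=|D|^s$ and for $P=\jb{D}^s$, the estimate \eqref{eq c1} gives
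\[
\frac12\frac{\mathrm d}{\mathrm dt}\|P\vartheta\|_{L^2}^2+\big(\mu-C\|\vartheta\|_{\dot H^s}\big)\|P\vartheta\|^2_{\dot H^{\alpha/2}}\leq0.
\]
If $c$ and $\epsilon$ are small, the first choice of $P$ shows that $C\|\vartheta(t)\|_{\dot H^s}\leq\mu/2$ for all $t\in[t_*,T^*[$. The second choice then gives
\begin{equation}\label{eq late}
\|\vartheta\|_{E^s([t_*,T^*[)}\lesssim\|\vartheta(t_*)\|_{H^s}.
\end{equation}
Thus $T^*=\infty$, and $\|\vartheta\|_{E^s(\R^+)}\lesssim\epsilon+\|w_0\|_{H^s}$.

\subsection{Proof of \eqref{eq rate} for smooth data}

In the localized case $t_*$ can be chosen better. Indeed,
\[
\int_0^\infty\|U(t)h\|_{H^3}^2\dd t=\frac C\mu\int\frac{\jb{\xi}^6|\widehat h(\xi)|^2}{|\xi|^\alpha}\dd\xi\lesssim\frac1\mu\|h\|_{X^5}^2.
\]
By Duhamel's formula and \eqref{eq app}, $\|\Theta\|_{L^2_TH^3}\lesssim\mu^{-1/2}\epsilon$. So we may take $t_*$ with
\[
\|\Theta(t_*)\|_{H^3}\lesssim\epsilon(\mu T)^{-\frac12}\leq\min\{\epsilon\mu,\epsilon^2\},
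\]
and \eqref{eq late} holds for this $t_*$ as well.

Let $\tilde\vartheta=U(t)(\Theta_0+w_0)$ and $e_1=\|w_0\|_{H^s}+\epsilon^{2-\delta}$. By \eqref{eq close}, \eqref{eq fin} and \eqref{eq linE},
\[
\|\vartheta-\tilde\vartheta\|_{E^s([0,T])}+\|\vartheta(t_*)\|_{H^s}\lesssim e_1.
\]
In particular $\|\tilde\vartheta(t_*)\|_{H^s}\lesssim e_1$. By \eqref{eq late} and \eqref{eq linE}, both $\vartheta$ and $\tilde\vartheta$ are $O(e_1)$ in $E^s([t_*,\infty[)$. Therefore $\|\vartheta-\tilde\vartheta\|_{E^s(\R^+)}\lesssim e_1$, which gives \eqref{eq rate} in the original variables.

\subsection{General data and uniqueness}

Now let $h_0\in H^{s}$, and let $\vartheta_j$ be the global solution with data $\Theta_0+\Pi_jw_0$. The sequence $(\vartheta_j)$ is bounded in $E^s(\R^+)$. By \eqref{eq uniq}, it is Cauchy in $L^\infty(\R^+;L^2)$. Its limit $\vartheta$ solves \eqref{eq norm}, and it inherits the bounds above by weak lower semicontinuity. Uniqueness also follows from \eqref{eq uniq}.

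It remains to check continuity in $H^s$. Near $t=0$, the solution coincides with the one given by Proposition \ref{prop loc}(2). Let $t_0>0$. The sequence $(\vartheta_j)$ is bounded in $L^2([0,t_0];H^{2-\alpha/2})$, so there are times $t_j\leq t_0$ at which $\|\vartheta_j(t_j)\|_{H^{2-\alpha/2}}$ is bounded uniformly in $j$. By \eqref{eq pers}, the sequence is bounded in $L^\infty([t_0,\infty[;H^{2-\alpha/2})$. By interpolation, it converges uniformly in $H^s$ on $[t_0,\infty[$. This completes the proof.\qed

\section{Appendix}

We first record the commutator estimates for the quadratic term. They are of a standard type (cf.\ \cite{CMX}). Put
\[
\mathcal I(g_1,g_2,g_3)\triangleq\iint|\widehat g_1(\zeta)|\,|\widehat g_2(\eta)|\,|\widehat g_3(\eta+\zeta)|\dd\eta\dd\zeta.
\]
Applying the H\"older and Sobolev inequalities to the functions $\mathcal F^{-1}|\widehat g_i|$, we get
\begin{equation}\label{eq I}
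\begin{aligned}
\mathcal I(g_1,g_2,g_3)&\lesssim\prod_{i=1}^3\|g_i\|_{\dot H^{s_i}}\qquad\text{if }0\leq s_i<1\text{ and }s_1+s_2+s_3=1,\\
\mathcal I(g_1,g_2,g_3)&\lesssim\|g_1\|_{H^2}\|g_2\|_{L^2}\|g_3\|_{L^2}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem comm}
Let $1\leq\sigma\leq3$, let $P$ be $\jb{D}^\sigma$ or $|D|^\sigma$, and let $v=\cR^\perp w$. Then $\mathcal J\triangleq|\langle[P,v\cdot\nabla]w,h\rangle|$ satisfies
\begin{align}
\mathcal J&\lesssim\|w\|_{\dot H^{2-\alpha}}\|Pw\|_{\dot H^{\alpha/2}}\|h\|_{\dot H^{\alpha/2}},\label{eq c1}\\
\mathcal J&\lesssim\|w\|_{\dot H^{2-\alpha/2}}\|Pw\|_{L^2}\|h\|_{\dot H^{\alpha/2}},\label{eq c2}\\
\mathcal J&\lesssim\|w\|_{H^3}\|Pw\|_{L^2}\|h\|_{L^2}.\notag
\end{align}
Moreover, in both settings {\rm(I)} and {\rm(II)},
\begin{equation}\label{eq Bww}
\|B(w,w)\|_{L^2}\lesssim\|\jb{D}^sw\|_{\dot H^\gamma}^2.
\end{equation}
\end{lemma}

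\begin{proof}
The mean value theorem gives $|P(\eta+\zeta)-P(\eta)|\,|\eta|\lesssim|\zeta|P(\eta)+|\eta|P(\zeta)$. Hence $\mathcal J\lesssim\mathcal I(|D|w,Pw,h)$. The three bounds follow from \eqref{eq I}, with exponents $(1-\alpha,\frac\alpha2,\frac\alpha2)$ in the first and $(1-\frac\alpha2,0,\frac\alpha2)$ in the second.

The estimate \eqref{eq Bww} is clear in setting (I). In setting (II), duality and \eqref{eq I} give $\|B(w,w)\|_{L^2}\lesssim\|w\|_{\dot H^{1-\alpha/2}}\|w\|_{\dot H^{1+\alpha/2}}$. Both exponents lie in $[\frac\alpha2,2-\frac\alpha2]$, which proves \eqref{eq Bww}.
\end{proof}

We finally estimate the operators used in the correction.

\begin{lemma}\label{lem op}
Let $(s,\gamma)$ be as in setting {\rm(I)} or {\rm(II)}, and let $P=\jb{D}^s$. Let $b$ be real-valued and $0\leq l\leq m$. Let $\cT$ be the $l$-fold commutator of $\cR_1$ with one of the operators \eqref{eq PQ}. There is $r=r(m,\alpha)\geq7$ such that
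\begin{gather}
\|\cT\|_{H^{-l}\to L^2}\lesssim\|b\|_{W^{r,\infty}},\qquad\|[\cT,a\,\partial_i]\|_{L^2\to L^2}\lesssim\|a\|_{W^{r,\infty}}\|b\|_{W^{r,\infty}},\label{eq op1}\\
\|\cT g\|_{\dot H^{\gamma'}}+\|\cT^*g\|_{\dot H^{\gamma'}}\lesssim\|b\|_{H^r}\|g\|_{\dot H^{\gamma'}}\qquad\text{for }\gamma'\in\{0,\tfrac\alpha2\},\label{eq op2}\\
|\langle[\cT,v\cdot\nabla]g,g\rangle|\lesssim\|b\|_{H^r}\|w\|_{H^s}\|g\|_{\dot H^\gamma}^2\qquad\text{for }v=\cR^\perp w.\label{eq op3}
\end{gather}
\end{lemma}

\begin{proof}
We use the standard calculus of the classes $S^d_{1,0}$ (cf.\ \cite[Chapter VI]{Ste}). An operator of order $d$ maps $H^\sigma$ to $H^{\sigma-d}$, orders add under composition, and the commutator of two scalar operators is of one order lower than their product. Each such bound involves only finitely many symbol seminorms.

Write $\cR_j=\cR_j^\flat+\cR_j^\sharp$, where $\cR_j^\flat$ is a smooth truncation of $\cR_j$ to frequencies $|\xi|\leq2$ and $\cR_j^\sharp$ has its symbol in $S^0_{1,0}$. Suppose that every Riesz transform in $\cT$ is replaced by its part $\cR^\sharp_j$. Then the operators \eqref{eq PQ} have order $0$, and both $\cT$ and $[\cT,a\partial_i]$ have order $-l$. Their seminorms are controlled by finitely many $L^\infty$ norms of derivatives of $b$ and $a$.

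The remaining terms are finite products that contain a factor $\cR_j^\flat$. This factor maps any $H^\sigma$ into any $H^{\sigma'}$, and all the other factors have finite order on the Sobolev scale. This proves \eqref{eq op1}.

For the other two estimates we work in Fourier variables. We have
\[
\widehat{\cT g}(\xi)=C\int\beta_{\xi-\eta}(\eta)\,\widehat b(\xi-\eta)\,\widehat g(\eta)\dd\eta,
\]
where $\beta_\sigma(\eta)$ is the product of $(\omega(\eta+\sigma)-\omega(\eta))^l$ with
\[
\eta_j\Big(\frac{\jb{\eta+\sigma}^s}{\jb{\eta}^s}-1\Big)\qquad\text{or}\qquad\frac{\eta_j}{|\eta|}\frac{\jb{\eta+\sigma}^s}{\jb{\eta}^s}.
\]
Direct computation shows that
\begin{equation}\label{eq beta}
|\beta_\sigma(\eta)|\lesssim\jb{\sigma}^3,\qquad|\nabla_\eta\beta_\sigma(\eta)|\lesssim\jb{\sigma}/|\eta|\quad\text{when }|\eta|\geq2\jb{\sigma}.
\end{equation}

Let $\Lambda(\sigma)=\jb{\sigma}^4|\widehat b(\sigma)|$, which is an even function, and let $g^*=\mathcal F^{-1}(\Lambda*|\widehat g|)$. Split $\widehat g$ at $|\eta|=1$. By Young's inequality,
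\begin{equation}\label{eq star}
\|g^*\|_{\dot H^{\gamma'}}\lesssim\|\jb{\cdot}\Lambda\|_{L^1}\big\|1_{|\eta|\geq1}|\eta|^{\gamma'}\widehat g\big\|_{L^2}+\|\jb{\cdot}\Lambda\|_{L^2}\|1_{|\eta|\leq1}\widehat g\|_{L^1}\lesssim\|b\|_{H^7}\|g\|_{\dot H^{\gamma'}},
\end{equation}
where we used $\gamma'<1$. By \eqref{eq beta}, the Fourier transforms of $\cT g$ and $\cT^*g$ are bounded by $C\widehat{g^*}$. This gives \eqref{eq op2}.

In $[\cT,v\cdot\nabla]g$, let $\sigma,\zeta,\eta$ be the frequencies of $b,v,g$. Up to a constant, the factor multiplying $\widehat b(\sigma)\widehat g(\eta)$ is
\[
\big(\beta_\sigma(\eta+\zeta)-\beta_\sigma(\eta)\big)\,\widehat v(\zeta)\cdot\eta-\beta_\sigma(\eta)\,\widehat v(\zeta)\cdot\sigma.
\]
This expression is $O(\jb{\sigma}^4\jb{\zeta}|\widehat w(\zeta)|)$. Indeed, if $|\eta|\leq4(\jb{\sigma}+|\zeta|)$ we use the first bound in \eqref{eq beta}, and otherwise we also use the mean value theorem and the second bound. Consequently
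\[
|\langle[\cT,v\cdot\nabla]g,g\rangle|\lesssim\mathcal I(\jb{D}w,g,g^*),
\]
and \eqref{eq op3} follows from \eqref{eq I} and \eqref{eq star}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CV} L. Caffarelli and A. Vasseur, Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation. Ann. of Math., \textbf{171} (2010), 1903--1930.

\bibitem{CMX} M. Cannone, C. Miao and L. Xue, Global regularity for the supercritical dissipative quasi-geostrophic equation with large dispersive forcing. arXiv:1108.5554.

\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, \textit{Mathematical geophysics}. Clarendon Press, Oxford, (2006).

\bibitem{DMX} A. Del Zotto, L. Melzi and H. Xiang, Extended stability timescales for the 2D3C rotating stratified Boussinesq equations. arXiv:2610.37013.

\bibitem{EW} T. M. Elgindi and K. Widmayer, Sharp decay estimates for an anisotropic linear semigroup and applications to the surface quasi-geostrophic and inviscid Boussinesq systems. SIAM J. Math. Anal., \textbf{47} (2015), 4672--4684.

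\bibitem{Fuj} M. Fujii, Global solutions to the dissipative quasi-geostrophic equation with dispersive forcing. J. Math. Soc. Japan, \textbf{75} (2023), 51--71.

\bibitem{Gre} E. Grenier, On the nonlinear instability of Euler and Prandtl equations. Comm. Pure Appl. Math., \textbf{53} (2000), 1067--1091.

\bibitem{GHPW} Y. Guo, C. Huang, B. Pausader and K. Widmayer, On the stabilizing effect of rotation in the 3d Euler equations. Comm. Pure Appl. Math., \textbf{76} (2023), 3553--3641.

\bibitem{HPGS} I. Held, R. Pierrehumbert, S. Garner and K. Swanson, Surface quasi-geostrophic dynamics. J. Fluid Mech., \textbf{282} (1995), 1--20.

\bibitem{HITW} J. K. Hunter, M. Ifrim, D. Tataru and T. K. Wong, Long time solutions for a Burgers-Hilbert equation via a modified energy method. Proc. Amer. Math. Soc., \textbf{143} (2015), 3407--3412.

\bibitem{JK} C. Jurja and H. Ko, The effect of linear stratification on the stability of a rest state in the 2D inviscid Boussinesq system. arXiv:2508.04514.

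\bibitem{JW} C. Jurja and K. Widmayer, Long-time stability of a stably stratified rest state in the inviscid 2D Boussinesq equation. arXiv:2408.15154.

\bibitem{KSS} M. Keel, H. Smith and C. D. Sogge, Almost global existence for some semilinear wave equations. J. Anal. Math., \textbf{87} (2002), 265--279.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, Well-posedness and scattering results for the generalized Korteweg-de Vries equation via the contraction principle. Comm. Pure Appl. Math., \textbf{46} (1993), 527--620.

\bibitem{KN} A. Kiselev and F. Nazarov, Global regularity for the critical dispersive dissipative surface quasi-geostrophic equation. Nonlinearity, \textbf{23} (2010), 549--554.

\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg, Global well-posedness for the critical 2D dissipative quasi-geostrophic equation. Invent. Math., \textbf{167} (2007), 445--453.

\bibitem{Kla} S. Klainerman, On ``almost global'' solutions to quasilinear wave equations in three space dimensions. Comm. Pure Appl. Math., \textbf{36} (1983), 325--344.

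\bibitem{Sha} J. Shatah, Normal forms and quadratic nonlinear Klein-Gordon equations. Comm. Pure Appl. Math., \textbf{38} (1985), 685--696.

\bibitem{Ste} E. M. Stein, \textit{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}. Princeton University Press, (1993).

\bibitem{WC} R. Wan and J. Chen, Global well-posedness of smooth solution to the supercritical SQG equation with large dispersive forcing and small viscosity. Nonlinear Anal., \textbf{164} (2017), 54--66.

\end{thebibliography}
\end{document}
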